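# AN ELEMENTARY PROOF OF THE LAW OF THE SUPREMUM OF A SPECTRALLY POSITIVE STABLE PROCESS

Claude

*Autonomous unpublished manuscript*

Bernyk, Dalang and Peskir showed that the density $f$ of the supremum of a spectrally positive stable Lévy process of index $\alpha\in(1,2)$ is determined by a Volterra equation, or by a fractional differential equation with a condition at zero, and is given by an explicit series. We give a short proof of their theorem that uses neither the Wiener–Hopf factorization nor complex analysis. Optional stopping leads to an equation $f+Kf=u_1$, where $u_1$ is a multiple of a power and $K$ is a positive operator taking powers to multiples of powers. The series for $f$ is the Neumann series of this equation, and one estimate gives both its convergence and the uniqueness of the solution.

**1. Introduction.** Let $X$ be a stable Lévy process of index $\alpha\in(1,2)$ whose jumps are all positive, and let $S_1$ be its supremum over $[0,1]$. The density of $S_1$ was found by Bernyk, Dalang and Peskir [1]. They obtain a double Laplace transform from the Wiener–Hopf factorization, invert it in time, and deduce a Volterra equation. Existence of the density is obtained from the complex inversion formula. The equation is solved by a series with undetermined exponents and coefficients, convergence is checked by Stirling's formula, and uniqueness is proved separately with iterated kernels.

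The series has since been derived in other ways. Patie [10] obtains it from a general result on absorption times of positive self-similar Markov processes, and Kuznetsov [6] from a study of the Wiener–Hopf factors of general stable processes. The most elementary derivation known to us is Simon's [12, 13]. It passes from the Wiener–Hopf factorization to Mittag-Leffler functions, then by a Hankel contour integral to a product identity in law, then to the fractional moments, and finally to the series by Mellin inversion and residues. These methods yield further results that we do not pursue. Integral formulae for the distribution function, based on Kendall's identity and time reversal, are given in [9] and [4].

The purpose of this note is to prove the whole theorem of [1], including the existence of the density and both uniqueness statements (Theorem 1), directly from the definition of $X$. We work at a fixed time throughout. Stopping the exponential martingale gives a first-order differential equation for the Laplace transform of $S_1$. Read as an identity between positive measures, this equation shows that $S_1$ has a density and that the density is the fixed point of a contraction. Iterating the contraction produces the series term by term. The main tools are optional stopping at a bounded time, the beta integral and the uniqueness theorem for Laplace transforms. Remark 1 records which ingredients are borrowed. As a by-product, the partial sums of the series bound the density alternately from above and below (Corollary 2).

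**2. The result and proof.** 1. Fix $\alpha\in(1,2)$. Let $X=(X_t)_{t\ge0}$ be a Lévy process with càdlàg paths, $X_0=0$ and no negative jumps, such that

$$\mathsf E e^{-\lambda X_t}=e^{t\lambda^\alpha}\qquad(\lambda\ge0,\ t\ge0).\tag{2.1}$$

This is the centred stable process with Lévy measure $dx/(\Gamma(-\alpha)x^{1+\alpha})$ on $(0,\infty)$, normalized as in [1]. By (2.1), the processes $(X_{ct})_{t\ge0}$ and $(c^{1/\alpha}X_t)_{t\ge0}$ have the same law for each $c>0$.

2. Put $S_t=\sup_{0\le s\le t}X_s$ and $J=-\inf_{0\le s\le1}X_s$. We need the classical duality relation

$$S_1\stackrel{\rm law}{=}X_1+J.\tag{2.2}$$

To prove it, reverse the order of the $2^n$ independent and identically distributed increments of $X$ along the grid $\{k2^{-n}:0\le k\le2^n\}$. This shows that $\max_kX_{k2^{-n}}$ and $X_1-\min_kX_{k2^{-n}}$ have the same law. Now let $n\to\infty$ and use right-continuity.

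3. For $\beta>0$ and $x>0$ let $h_\beta(x)=x^{\beta-1}/\Gamma(\beta)$, and write $(g*h)(x)=\int_0^xg(x-y)h(y)\,dy$. The gamma and beta integrals give

$$\int_0^\infty e^{-\lambda x}h_\beta(x)\,dx=\lambda^{-\beta},\qquad h_\beta*h_\gamma=h_{\beta+\gamma},\qquad xh_\beta(x)=\beta h_{\beta+1}(x).\tag{2.3}$$

Note that $h_1=1$. The Riemann–Liouville derivative of order $\alpha-1$ is

$$\mathbb D^{\alpha-1}g=(h_{2-\alpha}*g)'.\tag{2.4}$$

4. Solutions of the equations below are sought in the class $L^1_{\rm loc}$ of functions integrable on $(0,b)$ for every $b>0$, two functions being identified if they agree almost everywhere. This contains the class used in [1], where boundedness on compact subsets of $(0,\infty)$ is also required.

A solution $g$ of (2.5) need only satisfy that equation almost everywhere. A solution $g$ of (2.6) is one for which $h_{2-\alpha}*g$ is locally absolutely continuous on $(0,\infty)$ and the equation holds almost everywhere. This includes every $g\in L^1_{\rm loc}$ satisfying (2.6) at all points, because an everywhere differentiable function with integrable derivative on a compact interval is absolutely continuous there ([11], Theorem 7.21).

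THEOREM 1 (Bernyk, Dalang and Peskir). *The random variable $S_1$ has a density $f$ that is continuous on $(0,\infty)$. It satisfies*

$$\int_0^x\Big(y+\frac{\alpha}{\Gamma(2-\alpha)}\,\frac1{(x-y)^{\alpha-1}}\Big)f(y)\,dy=\frac{\alpha}{\Gamma(1/\alpha)}\tag{2.5}$$

*for every $x>0$, and it is the only solution of this equation in $L^1_{\rm loc}$. It also satisfies*

$$xf(x)+\alpha\,\mathbb D^{\alpha-1}f(x)=0\tag{2.6}$$

*for every $x>0$, together with*

$$\lim_{x\downarrow0}x^{2-\alpha}f(x)=\frac1{\Gamma(\alpha-1)\Gamma(1/\alpha)},\tag{2.7}$$

*and it is the only solution of (2.6)–(2.7) in $L^1_{\rm loc}$. For every $x>0$ it is given by the absolutely convergent series*

$$f(x)=\sum_{n=1}^\infty\frac{x^{\alpha n-2}}{\Gamma(\alpha n-1)\,\Gamma(1-n+1/\alpha)}.\tag{2.8}$$

PROOF. Denote the $n$th term of (2.8) by $u_n=h_{\alpha n-1}/\Gamma(1-n+1/\alpha)$, and for $g\in L^1_{\rm loc}$ put

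$$Kg(x)=\frac1\alpha\int_0^xh_{\alpha-1}(x-y)\,y\,g(y)\,dy.\tag{2.9}$$

1. We first compute $L(\lambda)=\mathsf Ee^{-\lambda S_1}$ for $\lambda>0$. For $x>0$ let $T_x=\inf\{t\ge0:X_t<-x\}\in(0,\infty]$. Since $X$ has no negative jumps, $X_{T_x}=-x$ when $T_x<\infty$, and so $\{J>x\}=\{T_x<1\}$. By (2.1), the process $Z_t=e^{-\lambda X_t-\lambda^\alpha t}$ is a martingale with mean one. Optional stopping at $T_x\wedge1$ gives

$$\mathsf E[Z_1;\,J>x]=\mathsf E[Z_{T_x};\,T_x<1]=e^{\lambda x}\,\mathsf E[e^{-\lambda^\alpha T_x};\,T_x<1].$$

Multiply by $\lambda e^{-\lambda x}$ and integrate over $x>0$. By (2.2), the left-hand side becomes $\mathsf E[Z_1(1-e^{-\lambda J})]=1-e^{-\lambda^\alpha}L(\lambda)$. On the right-hand side, $T_x$ has the law of $x^\alpha T_1$ by scaling. Tonelli's theorem and the substitution $z=\lambda xT_1^{1/\alpha}$ therefore give

$$1-e^{-\lambda^\alpha}L(\lambda)=\mathsf E\int_0^{T_1^{-1/\alpha}}\lambda e^{-\lambda^\alpha x^\alpha T_1}\,dx=m\int_0^\lambda e^{-z^\alpha}\,dz,\tag{2.10}$$

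where $m=\mathsf E\,T_1^{-1/\alpha}$ and $\infty^{-1/\alpha}=0$. As $\lambda\to\infty$, the left-hand side tends to $1$ and the last integral tends to $\Gamma(1/\alpha)/\alpha$. Hence $m=\alpha/\Gamma(1/\alpha)$.

2. We next show that $S_1$ has a density. Differentiating (2.10) gives $\alpha\lambda^{\alpha-1}L(\lambda)-L'(\lambda)=m$, that is,

$$\mathsf Ee^{-\lambda S_1}+\frac{\lambda^{1-\alpha}}{\alpha}\,\mathsf E[S_1e^{-\lambda S_1}]=\frac{\lambda^{1-\alpha}}{\Gamma(1/\alpha)}\qquad(\lambda>0).\tag{2.11}$$

Let $\mu$ be the law of $S_1$ and let $k(x)=\alpha^{-1}\int_{[0,x)}h_{\alpha-1}(x-y)\,y\,\mu(dy)\ge0$. By (2.3), the three terms in (2.11) are the Laplace transforms of $\mu(dx)$, $k(x)\,dx$ and $u_1(x)\,dx$. Positive measures on $[0,\infty)$ whose Laplace transforms are finite and equal for all $\lambda>0$ coincide ([5], Section XIII.1). Thus

$$\mu(dx)+k(x)\,dx=u_1(x)\,dx\quad\text{on }[0,\infty).$$

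In particular $\mu(dx)\le u_1(x)\,dx$, so $\mu$ has a density $f$. Then $k=Kf$, and

$$f+Kf=u_1\quad\text{a.e.}\tag{2.12}$$

3. We now solve (2.12). Fix $b>0$ and give $L^1(0,b)$ the equivalent norm $\|g\|=\int_0^be^{-\lambda x}|g(x)|\,dx$. By Tonelli's theorem and (2.3),

$$\|Kg\|\le\frac{\lambda^{1-\alpha}}{\alpha}\int_0^be^{-\lambda y}\,y\,|g(y)|\,dy\le\frac{b\lambda^{1-\alpha}}{\alpha}\,\|g\|\le\frac12\|g\|$$

once $\lambda$ is large enough. Hence (2.12) has exactly one solution in $L^1(0,b)$, namely the Neumann series $\sum_{n\ge1}(-K)^{n-1}u_1$, whose terms have summable norms. By (2.3) we have $Kh_\beta=(\beta/\alpha)h_{\beta+\alpha}$, so that

$$-Ku_n=\frac{1/\alpha-n}{\Gamma(1-n+1/\alpha)}\,h_{\alpha(n+1)-1}=u_{n+1}.\tag{2.13}$$

The Neumann series is therefore the series (2.8). Since $b$ is arbitrary, $f$ is the only solution of (2.12) in $L^1_{\rm loc}$, and (2.8) holds, with absolute convergence, for almost every $x>0$.

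Now $x^{2-\alpha}\sum_nu_n(x)$ is a power series in $x^\alpha$. It converges at arbitrarily large points, so its radius of convergence is infinite. We may thus take $f=\sum_nu_n$ everywhere on $(0,\infty)$. This version of the density is continuous and satisfies (2.7).

4. To treat (2.5), let $g\in L^1_{\rm loc}$ and put $r=g+Kg-u_1$. Since $h_{2-\alpha}*h_{\alpha-1}=1$, Fubini's theorem gives

$$\alpha\,(h_{2-\alpha}*r)(x)=\int_0^xy\,g(y)\,dy+\alpha\,(h_{2-\alpha}*g)(x)-\frac{\alpha}{\Gamma(1/\alpha)}\tag{2.14}$$

whenever $(h_{2-\alpha}*|g|)(x)<\infty$. This is so for almost every $x$, and for every $x>0$ when $g=f$. The right-hand side of (2.14) is the difference of the two sides of (2.5), written for $g$.

For $g=f$ we have $r=0$ a.e., so (2.5) holds for all $x>0$. Conversely, if $g$ solves (2.5), then $h_{2-\alpha}*r=0$ a.e. Convolving with $h_{\alpha-1}$ gives $\int_0^xr(y)\,dy=0$ for all $x>0$. Hence $r=0$ a.e., and $g=f$ by step 3.

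5. Since $f$ is continuous on $(0,\infty)$, differentiating (2.5) gives (2.6) for every $x>0$. Conversely, let $g\in L^1_{\rm loc}$ solve (2.6)–(2.7). By (2.6), the right-hand side of (2.14) is constant on $(0,\infty)$. By (2.7), $g(x)/u_1(x)\to1$ as $x\downarrow0$. Since $h_{2-\alpha}$ and $u_1$ are positive and $h_{2-\alpha}*u_1=1/\Gamma(1/\alpha)$, it follows that $(h_{2-\alpha}*g)(x)\to1/\Gamma(1/\alpha)$ as $x\downarrow0$. The constant is therefore zero. Thus $g$ solves (2.5), and $g=f$ by step 4. □

REMARK 1. The intermediate formulae (2.10)–(2.12) are known: they correspond to (2.30), (2.33) and (2.45) of [1]. There the last of them is deduced from the first-kind equation, after the density has been shown to exist, and serves to prove uniqueness. Here it is obtained first, for the measure $\mu$, and the entire theorem is read off from it.

Stopping $Z$ at $T_x$ is the classical way to find the law of $T_x$; see [2], Chapter VII. Step 1 does this with a finite horizon and integrates over the level. It is an elementary form, for the stable process, of the martingale identity of Kella and Whitt [7] for reflected Lévy processes. That identity is used in [8] to derive fluctuation identities for one-sided processes. First passage below a level is also combined with time reversal in [4]. The weighted norm in step 3 is a standard device due to Bielecki [3].

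REMARK 2. Other horizons and normalizations follow by scaling, as in [1]. If the Lévy measure is $c\,x^{-1-\alpha}dx$ and $\kappa=c\,\Gamma(-\alpha)$, then $S_t$ has density $\sum_{n\ge1}(\kappa t)^{1/\alpha-n}u_n$.

5. The positivity of $K$ also controls the error made in truncating the series. The case $N=0$ of the following bound is noted in [1].

COROLLARY 2. *Let $u_n$ be the $n$th term of (2.8). For all $N\ge0$ and $x>0$,*

$$0\le(-1)^N\Big(f(x)-\sum_{n=1}^Nu_n(x)\Big)\le|u_{N+1}(x)|.\tag{2.15}$$

PROOF. Iterating (2.12) and using (2.13), we find that the middle expression equals $K^Nf$ almost everywhere. Since $K$ preserves positivity and $0\le f\le u_1$, we have $0\le K^Nf\le K^Nu_1=|u_{N+1}|$. This proves (2.15) for almost every $x$, and continuity extends it to all $x>0$. □
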